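\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Poly}{Poly}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\CN}{\mathcal N}\newcommand{\CY}{\mathcal Y}\newcommand{\CI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fz}{\mathfrak z}
\newcommand{\veps}{\varepsilon}
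\newcommand{\nnorm}[1]{|\!|\!| #1|\!|\!|}

\title[Intersective polynomials over finitely generated domains]{Intersective polynomials and multiple recurrence over finitely generated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the infinite finitely generated integral domains over which the polynomial Szemer\'edi theorem holds for all jointly intersective polynomials: they are exactly the subrings of number fields.

The positive half, previously known for rings of integers, is proved for every subring of a number field. This includes all rings of $S$-integers and the number fields themselves. Over $\Q$, a common complex zero is enough for multiple recurrence. The proof combines a structure theorem for actions of these rings with an $\ell$-adic argument at the primes where the polynomials have no root.

Over every other infinite finitely generated domain, we construct a five-point polynomial configuration that occurs in each subgroup of finite index but is not partition regular. We also find an obstruction of a different kind, a period integral, which is present over $\Q[t]$.
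\end{abstract}

\maketitle

\section{Introduction}

The polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL96} places a configuration
\begin{equation}\label{E:pattern}
x,\quad x+p_1(n),\quad \ldots,\quad x+p_r(n)
\end{equation}
inside every set of integers of positive density, provided that the polynomials $p_j$ vanish at the origin. Under this proviso the ring plays no role: Bergelson, Leibman and McCutcheon \cite{BLM05} showed that $\Z$ can be replaced by any countable integral domain. Once constant terms are allowed, congruences become an obstacle, and Bergelson, Leibman and Lesigne \cite{BLL08} proved that over $\Z$ they are the only one. Their theorem extends the case $r=1$ of Kamae and Mend\`es France \cite{KM78}. It rests on the theory of nilsystems rather than on colouring theorems, and it is much less clear over which rings it remains true. In this paper, we answer this question for finitely generated domains.

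\subsection{Multiple recurrence}
Let $R$ be a countable integral domain. An \emph{$R$-system} is a measure-preserving action $(T^v)_{v\in R}$ of the additive group of $R$ on a standard probability space $(X,\mu)$. Throughout, $n=(n_1,\ldots,n_m)$ is a tuple of variables.

\begin{definition}[Recurrence and intersectivity]\label{D:main}
We call $p_1,\ldots,p_r\in R[n]$:
\begin{enumerate}
\item \emph{good for multiple recurrence} if for every $R$-system and every set $A$ with $\mu(A)>0$, some $n\in R^m$ satisfies $\mu(A\cap T^{-p_1(n)}A\cap\cdots\cap T^{-p_r(n)}A)>0$;
\item \emph{strongly intersective} if for every additive subgroup $H\subseteq R$ of finite index, some $n\in R^m$ satisfies $p_1(n),\ldots,p_r(n)\in H$;
\item \emph{jointly intersective} if the same holds for every ideal $H$ of finite index.
\end{enumerate}
\end{definition}

The rotation on $R/H$ shows that (i) implies (ii), and (ii) clearly implies (iii).

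\begin{problem}[Classification problem]\label{Pr:main}
Over which domains can these implications be reversed?
\end{problem}

They can over $\Z$ by \cite{BLL08}, and over the ring of integers of a number field by a theorem of Bergelson and Robertson \cite{BR16}. To our knowledge, no infinite domain whose additive group is not finitely generated has been shown to have this property. The case $r=1$ over $S$-integers is the subject of the recent preprint \cite{Sint}. Independent polynomials over fields and related rings are treated in \cite{BFM22}, and the competing notions of intersectivity over $\F_q[t]$ are discussed in \cite{AB26}. Our main result is the following.

\begin{theorem}[Resolution of Problem \ref{Pr:main} for finitely generated domains]\label{T:class}
For an infinite integral domain $R$ that is finitely generated as a ring, the following are equivalent:
\begin{enumerate}
\item $R$ is isomorphic to a subring of a number field;
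\item every jointly intersective family over $R$ is good for multiple recurrence;
\item every strongly intersective family over $R$ is good for multiple recurrence.
\end{enumerate}
\end{theorem}

The positive half needs no finite generation.

\begin{theorem}[Multiple recurrence over subrings of number fields]\label{T:pos}
Let $R\subseteq\C$ be a subring of a number field, and let $p_1,\ldots,p_r\in R[n]$ be jointly intersective. If $R$ is a field, assume also that they have a common zero in $\C^m$. Then for every $R$-system and every set $A$ with $\mu(A)>0$, the limit
\[
\lim_{N\to\infty}\E_{n\in\Phi_N}\mu\bigl(A\cap T^{-p_1(n)}A\cap\cdots\cap T^{-p_r(n)}A\bigr)
\]
exists, is the same for all F{\o}lner sequences $(\Phi_N)$ in $R^m$, and is positive.
\end{theorem}

For instance, $\varphi(n)=(n^2+1)(n^2-2)(n^2+2)$ has a root modulo every odd integer but no root in $\Q_2$. Theorem \ref{T:pos} applies to all families of multiples of $\varphi$ over $\Z[1/2]$, although $\varphi(n)$ is never divisible by $8$ for $n\in\Z$. Over $\Q$, it applies to all families of multiples of $n^2+1$.

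\subsection{Applications to combinatorics}
The Furstenberg correspondence principle gives the following.

\begin{corollary}[Configurations in dense sets]\label{C:dense}
Let $R$ and $p_1,\ldots,p_r$ be as in Theorem \ref{T:pos}, and let $E\subseteq R$ have positive upper Banach density. Then the set of $n\in R^m$ for which $E$ contains \eqref{E:pattern} for some $x$ is syndetic.
\end{corollary}

The case $R=\Q$ also has a consequence for finite rings. The polynomials below may satisfy arbitrary algebraic relations, and they need not have a root in the ring.

\begin{corollary}[Configurations in finite rings]\label{C:finite}
Let $p_1,\ldots,p_r\in\Z[n]$ be distinct nonzero polynomials with a common complex zero, and let $\delta>0$. There is $C$ with the following property. If $Q$ is a nonzero finite commutative ring and all prime factors of $|Q|$ exceed $C$, then every $E\subseteq Q$ with $|E|\ge\delta|Q|$ contains a configuration \eqref{E:pattern} of $r+1$ distinct points, with $n\in Q^m$.
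\end{corollary}

\subsection{Obstructions}
Outside number fields, even the colouring version of the theorem fails.

\begin{theorem}[Failure over all other finitely generated domains]\label{T:neg}
Let $R$ be an infinite finitely generated integral domain that does not embed in a number field. There is $\varphi\in R[n_3]$ such that the family
\[
n_1,\quad n_2,\quad n_1+n_2,\quad n_1n_2+\varphi(n_3)
\]
is strongly intersective, but some finite colouring of $R$ has no monochromatic configuration \eqref{E:pattern}.
\end{theorem}

The obstruction behind Theorem \ref{T:neg} comes from the Frobenius map of a quotient of $R$. There is also an obstruction that has nothing to do with torsion.

\begin{theorem}[A period obstruction]\label{T:period}
Let $\xi(n)=1-t+t(t-1)n$, $u=\xi^2-\xi$ and $v=\xi u$. The polynomials
\[
u,\quad v,\quad tu,\quad tv,\quad u+tv,\quad tu+v
\]
in the single variable $n$ have a common zero in $\Q(t)$ and a common zero modulo every nonzero ideal of $\Q[t]$. Nevertheless, some colouring of $\Q[t]$ with six colours has no monochromatic configuration \eqref{E:pattern}.
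\end{theorem}

All our results concern a single action of $R$. We do not address the multidimensional conjecture of \cite{BLL08} for commuting transformations; see \cite{FK25,FS26} for recent progress on it.

\subsection{Outline of the paper and new ideas}
Theorem \ref{T:pos} cannot be obtained by applying \cite{BLL08} or \cite{BR16} to a finitely generated subgroup of $R$, because doing so brings back the congruence obstructions at the primes that $R$ inverts. We therefore work with the whole group. After the background in Section \ref{S:background} and the seminorm estimates in Section \ref{S:seminorm}, the proof has three parts.

\subsubsection{Structured systems}
In place of nilsystems, we use spaces of maps from $R$ to a nilmanifold that are polynomial on each finitely generated subgroup. Section \ref{S:orbits} shows that their orbit closures are uniquely ergodic towers of group extensions. Section \ref{S:structure} shows that, after an extension, these spaces control our averages. Deriving such a statement from the inverse theorem for the Gowers norms is an idea of Tao \cite{Tao15}, developed by Leng \cite{Le24}, and the maximality argument is Austin's \cite{Au15}.

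\subsubsection{Primes without a root}
In Section \ref{S:return}, we prove topological recurrence by an induction on the dimension of the nilmanifold, modelled on \cite{BLL08}. The new ingredient is Lemma \ref{L:const}. It shows that at a prime inverted in $R$, a root over an algebraic closure of $\Q_\ell$ does the work of an $\ell$-adic root.

\subsubsection{From open to measurable sets}
Our systems are not manifolds, so the density point argument of \cite{BLL08} does not apply directly. In Section \ref{S:recurrence}, we instead lift recurrence through the tower while carrying along an open condition. This is close in spirit to the nilsequence weights of Frantzikinakis and Sclosa \cite{FS26}.

The counterexamples are in Section \ref{S:counter}, which is independent of the other sections.

\section{Notation and background}\label{S:background}

\subsection{Basic notation}
We write $\T=\R/\Z$ and $\E_{v\in B}=|B|^{-1}\sum_{v\in B}$. Functions on systems are real-valued, and $T^vf=f\circ T^v$. For a map $\phi$ between abelian groups, $\partial_b\phi(v)=\phi(v+b)-\phi(v)$. We call $\phi$ \emph{polynomial of degree at most $D$} if all its $(D+1)$-fold derivatives vanish.

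A \emph{group of finite rank} is a subgroup $\Lambda\subseteq\Q^d$ that spans $\Q^d$. A \emph{lattice} in $\Lambda$ is a subgroup isomorphic to $\Z^d$. The group $\Lambda$ is an increasing union of lattices, and hence $|\Lambda/q\Lambda|\le q^d$ for all $q\in\N$.

Until the end of Section \ref{S:recurrence}, $R$ is a subring of a number field, and $K=\Q R$ is its field of fractions. We fix a basis of $K$ over $\Q$, which makes each $R^m$ a group of finite rank. A nonzero ideal of $R$ contains a positive integer, so it has finite index.

\subsection{Host--Kra seminorms}
Following \cite{HK05}, put $\mu^{[0]}=\mu$, and let $\mu^{[s+1]}$ be the relatively independent square of $\mu^{[s]}$ over the $\sigma$-algebra $\CI^{[s]}$ of sets invariant under the diagonal action of $R$. For $f\in L^\infty(\mu)$ and $s\geq1$, set $\nnorm f_s^{2^s}=\int f^{\otimes2^s}d\mu^{[s]}$. Then $\nnorm f_1\ge|\int f\,d\mu|$, and by the mean ergodic theorem,
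\begin{equation}\label{E:induct}
\nnorm f_{s+1}^{2^{s+1}}=\bigl\|\E(f^{\otimes2^s}|\CI^{[s]})\bigr\|_2^2=\lim_{N\to\infty}\E_{v\in\Phi_N}\nnorm{f\cdot T^vf}_s^{2^s}
\end{equation}
along any F{\o}lner sequence in $R$. We call $f$ \emph{uniform} if $\nnorm f_s=0$ for all $s\ge2$.

For a finite nonempty $B\subseteq R$, we have
\[
\E_{h,h'\in B}\int(T^hf\cdot T^{h'}f)^{\otimes2^s}d\mu^{[s]}=\Bigl\|\E_{h\in B}(T^hf)^{\otimes2^s}\Bigr\|_2^2\ge\nnorm f_{s+1}^{2^{s+1}}
\]
for all $s\geq 0$. Iterating this gives
\begin{equation}\label{E:finitecube}
\int\E_{h^0,h^1\in B^s}\prod_{\epsilon\in\{0,1\}^s}T^{h_1^{\epsilon_1}+\cdots+h_s^{\epsilon_s}}f\,d\mu\ge\nnorm f_s^{2^s}.
\end{equation}

\subsection{Nilmanifolds}
In a \emph{nilmanifold} $G/\Gamma$, the group $G$ is a connected, simply connected nilpotent Lie group with Lie algebra $\fg$, and $\Gamma$ is discrete and cocompact. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$. We use the same letter for the induced maps $G/\Gamma\to\T$ and $\fg\to\R$.

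A \emph{filtration} $G_\bullet$ of degree $s$ is a chain $G=G_0=G_1\supseteq G_2\supseteq\cdots\supseteq G_{s+1}=\{1\}$ of closed connected rational subgroups with $[G_i,G_j]\subseteq G_{i+j}$. We let $\Poly(G_\bullet)$ be the set of maps $\exp P\colon\R^d\to G$, where $P$ is a $\fg$-valued polynomial whose terms of degree $i$ have coefficients in the Lie algebra of $G_i$. It is a group, and it is invariant under translations of the variable.

We use two standard facts; see \cite[Section 6]{GT12} and \cite[Appendices B and C]{GTZ12}. Every $g\in\Poly(G_\bullet)$ has a Taylor expansion $g(n)=\prod_\alpha g_\alpha^{\binom n\alpha}$ with $g_\alpha\in G_{|\alpha|}$, and $g(\Z^d)\subseteq\Gamma$ if and only if all $g_\alpha$ lie in $\Gamma$. The elements with this property form a cocompact subgroup of $\Poly(G_\bullet)$.

We also need two deep results. In both, we have used the Arzel\`a--Ascoli theorem or uniform approximation to avoid Lipschitz norms.

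\begin{theorem}[{Inverse theorem \cite[Theorem 1.3]{GTZ12}}]\label{T:GTZ}
For all $s\ge2$ and $\delta>0$, there are $c>0$ and a finite list of pairs $(G/\Gamma,F)$, with $F\colon G/\Gamma\to[-1,1]$ continuous, such that the following holds. If $J$ is a finite interval of integers and $f\colon J\to[-1,1]$ satisfies $\|f\|_{U^s(J)}\ge\delta$, then $|\E_{n\in J}f(n)F(a^ny)|\ge c$ for some pair in the list, some $a\in G$ and some $y\in G/\Gamma$.
\end{theorem}

\begin{theorem}[{Quantitative Leibman theorem \cite[Theorem 8.6]{GT12}, for cubes}]\label{T:GT}
Fix $G/\Gamma$, $G_\bullet$, $d$, $F\in C(G/\Gamma)$ and $\veps>0$. There are $C$ and a finite set $\mathcal H$ of nontrivial horizontal characters such that the following holds for all $N$ and all $g\in\Poly(G_\bullet)$. If
\[
\Bigl|\E_{n\in\{1,\ldots,N\}^d}F(g(n)\Gamma)-\int F\Bigr|>\veps,
\]
then some $\eta\in\mathcal H$ satisfies $\|\partial^\alpha(\eta\circ g)(0)\|_{\T}\le CN^{-|\alpha|}$ for all multi-indices $\alpha\ne0$.
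\end{theorem}

Here $\int F$ is the Haar integral, and $\partial^\alpha$ is the iterated difference along the coordinate vectors.

\subsection{Distal systems}
Topological systems are actions of a countable abelian group on compact metrizable spaces. In a distal system, all orbit closures are minimal and all factors are distal. We use the following consequence of the relative Furstenberg structure theorem.

\begin{theorem}[Relatively invariant measures \cite{Gl75}]\label{T:RIM}
Let $\rho\colon\Omega\to\Omega'$ be a factor map between minimal distal systems. There is a weak$^*$ continuous equivariant map $y\mapsto\lambda_y$ from $\Omega'$ to the probability measures on $\Omega$ such that $\lambda_y$ has support $\rho^{-1}(y)$ for every $y$.
\end{theorem}

\section{Seminorm estimates}\label{S:seminorm}

This section adapts the PET argument \cite{Be87,Le05} to $R$. We use the van der Corput inequality in the following form. If $(u_n)$ is a bounded sequence in a Hilbert space, $(\Phi_N)$ is a F{\o}lner sequence in $R^m$, and $B\subseteq R^m$ is finite and nonempty, then
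\begin{equation}\label{E:vdc}
\limsup_{N}\Bigl\|\E_{n\in\Phi_N}u_n\Bigr\|^2\le\E_{h,h'\in B}\limsup_{N}\Bigl|\E_{n\in\Phi_N}\langle u_{n+h},u_{n+h'}\rangle\Bigr|.
\end{equation}

\begin{lemma}[Linear iterates]\label{L:linear}
Let $l_1,\ldots,l_r\colon R^m\to R$ be distinct nonzero $R$-linear forms. There is $C=C(l_1,\ldots,l_r)$ such that for all $f_j$ bounded by $1$,
\[
\limsup_N\Bigl\|\E_{n\in\Phi_N}\prod_{j=1}^rT^{l_j(n)}f_j\Bigr\|_2\le C\nnorm{f_1}_{r+1}.
\]
\end{lemma}

\begin{proof}
The ideal $H=l_1(R^m)$ has finite index $q$. Write $\E_{v\in H}$ for the limit along a F{\o}lner sequence in $H$. By \eqref{E:induct} and nonnegativity,
\begin{equation}\label{E:index}
\E_{v\in H}\nnorm{f_1\cdot T^vf_1}_s^{2^s}\le q\nnorm{f_1}_{s+1}^{2^{s+1}}\qquad(s\ge1).
\end{equation}
If $r=1$, then the square of the limit is $\E_{v\in H}\int f_1\cdot T^vf_1\,d\mu$. By the Cauchy--Schwarz inequality and \eqref{E:index}, this is at most $q^{1/2}\nnorm{f_1}_2^2$.

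If $r>1$, apply \eqref{E:vdc} with $B=\Phi_M$, compose with $T^{-l_r(n)}$, and use the inductive hypothesis for the forms $l_j-l_r$. The square of the limsup is then at most a constant times
\[
\Bigl(\E_{h,h'\in\Phi_M}\nnorm{T^{l_1(h)}f_1\cdot T^{l_1(h')}f_1}_r^{2^r}\Bigr)^{1/2^r}.
\]
By the mean ergodic theorem for $\mu^{[r]}$, the average tends to the left-hand side of \eqref{E:index} with $s=r$ as $M\to\infty$.
\end{proof}

\begin{proposition}[Polynomial iterates]\label{P:PET}
Let $r\geq1$, and let $p_0,\ldots,p_r\in R[n]$ have nonconstant pairwise differences. If one of the bounded functions $f_0,\ldots,f_r$ is uniform, then
\[
\lim_{N}\E_{n\in\Phi_N}\int\prod_{j=0}^rT^{p_j(n)}f_j\,d\mu=0.
\]
\end{proposition}

\begin{proof}
Say $f_1$ is uniform. Relabel the other indices so that $\deg(p_1-p_0)$ is as large as possible, and compose with $T^{-p_0(n)}$. It now suffices to show that
\[
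\E_{n\in\Phi_N}\prod_{j=1}^rT^{p_j(n)}f_j\to0\quad\text{in }L^2(\mu)
\]
whenever the $p_j$ and their differences are nonconstant, $p_1$ has the maximal degree $D$, and $f_1$ is uniform.

The \emph{weight} of such a family lists, for each $i\ge1$, the number of distinct leading homogeneous parts of degree $i$ in it. We compare weights at the highest degree where they differ. This is a well-ordering, and we induct on it. The case $D=1$ is Lemma \ref{L:linear}, so let $D\ge2$.

Choose $k$ such that $p_k$ has minimal degree and, if possible, a different leading part from $p_1$. For $h\in R^m$, consider the polynomials
\[
p_j(n+h)-p_k(n),\qquad p_j(n)-p_k(n)\qquad(1\le j\le r).
\]
This family has smaller weight, since the count drops by one in degree $\deg p_k$ and is unchanged in higher degrees. For $h$ outside the zero set of some nonzero polynomial, $p_1(n+h)-p_k(n)$ is nonconstant, differs from each of the other $2r-1$ entries by a nonconstant polynomial, and has maximal degree. Indeed, its degree is $D$ unless all the leading parts coincide. In that case its degree is $D-1$ for generic $h$, and no entry has larger degree.

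Fix such an $h$, and let $u_n=\prod_jT^{p_j(n)}f_j$. In $\E_{n\in\Phi_N}\langle u_{n+h},u_n\rangle$, compose with $T^{-p_k(n)}$, merge the factors whose iterates differ by constants, and remove the factor with constant iterate by the Cauchy--Schwarz inequality. The copy of $f_1$ with iterate $p_1(n+h)-p_k(n)$ is left untouched, so the average tends to $0$ by the inductive hypothesis.

Finally, apply \eqref{E:vdc} with $B=B_0^m$ for a finite set $B_0\subseteq R$. The proportion of pairs for which $h-h'$ is exceptional is $O(1/|B_0|)$, and we let $|B_0|\to\infty$.
\end{proof}

\section{Polynomial orbits over groups of finite rank}\label{S:orbits}

Throughout this section, $\Lambda\subseteq\Q^d$ is a group of finite rank.

\begin{definition}[Polynomial orbits]
A map $w$ from $\Lambda$, or from a coset of $\Lambda$ in $\Q^d$, to $G/\Gamma$ is a \emph{polynomial orbit} if there is $D$ with the following property. On every finite subset of its domain, $w(v)=\exp(P(v))\Gamma$ for some polynomial $P\colon\R^d\to\fg$ of degree at most $D$.

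We let $\CN(\Lambda,G_\bullet)$ be the set of polynomial orbits on $\Lambda$ for which $\exp P$ can always be taken in $\Poly(G_\bullet)$. It carries the product topology and the shifts $S^vw=w(\cdot+v)$.
\end{definition}

Every polynomial orbit on $\Lambda$ lies in such a space: for $i\geq1$, let $G_i$ be the $\lceil i/D\rceil$-th term of the lower central series. For each lattice $L\subseteq\Lambda$, the maps $g\Gamma|_L$ with $g\in\Poly(G_\bullet)$ form a compact set, by the cocompactness recalled above. Hence $\CN(\Lambda,G_\bullet)$ is compact, and each of its elements is given by a single $g$ on all of $L$. There need not be a single $g$ that works on all of $\Lambda$.

We call a topological system $W$ a \emph{tower} if there is a finite chain of factor maps $W=W_k\to\cdots\to W_0=\{\mathrm{pt}\}$ with $W_{i-1}=W_i/Z_i$. Here $Z_i$ is a compact abelian group that acts continuously and freely on $W_i$ and commutes with the dynamics.

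Towers are distal. A minimal subsystem of a tower is again a tower. Indeed, if $W'\subseteq W_i$ is minimal and $z\in Z_i$, then $zW'$ either equals $W'$ or is disjoint from it, so we can replace $Z_i$ by the stabilizer of $W'$.

\begin{lemma}[Tower structure]\label{L:tower}
The system $\CN=\CN(\Lambda,G_\bullet)$ is a tower.
\end{lemma}

\begin{proof}
We induct on the degree $s$ of the filtration, the case $s=0$ being trivial. The torus $Z=G_s/(G_s\cap\Gamma)$ acts freely on $G/\Gamma$, with quotient $\bar G/\bar\Gamma$, where $\bar G=G/G_s$. The natural map $\CN\to\CN(\Lambda,\bar G_\bullet)$ has dense image, since polynomials lift, and so it is onto.

Let $A_j$ be the compact group of polynomial maps $\Lambda\to Z$ of degree at most $j$, and let $A_{-1}=0$. On a lattice, an element of $A_s$ lifts to a $G_s$-valued element of $\Poly(G_\bullet)$. Thus $A_s$ acts freely on $\CN$ by pointwise multiplication.

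Suppose that $w,w'\in\CN$ have the same image, and write $w=g\Gamma$ and $w'=g'\Gamma$ on a lattice $L$. The image of $g^{-1}g'$ in $\bar G$ maps $L$ into $\bar\Gamma$. Lifting its Taylor coefficients to $\Gamma$, we find $\gamma\in\Poly(G_\bullet)$ with $\gamma(L)\subseteq\Gamma$ such that $g^{-1}g'\gamma^{-1}$ is $G_s$-valued. So the unique map $\Lambda\to Z$ that carries $w$ to $w'$ is polynomial of degree at most $s$ on every lattice, and it belongs to $A_s$. Therefore $\CN/A_s=\CN(\Lambda,\bar G_\bullet)$.

It remains to insert the quotients $\CN/A_j$. The action of $A_j/A_{j-1}$ on $\CN/A_{j-1}$ is free, and it commutes with the shifts because $\partial_vA_j\subseteq A_{j-1}$.
\end{proof}

The next lemma is a version of Leibman's equidistribution criterion \cite{Le05b}. We need the quantitative Theorem \ref{T:GT} because the lattice varies.

\begin{lemma}[Dichotomy]\label{L:dich}
Let $w\colon\Lambda\to G/\Gamma$ be a polynomial orbit. Then at least one of the following holds:
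\begin{enumerate}
\item for every $F\in C(G/\Gamma)$, the averages of $F\circ w$ along every F{\o}lner sequence tend to $\int F$;
\item there are $M\in\N$ and a horizontal character $\eta$ with $\eta(\Gamma)=\Z$ such that $\eta\circ w\colon\Lambda\to\T$ is constant on each coset of $M\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every horizontal character $\eta$, the map $\phi=\eta\circ w$ is polynomial of degree at most $D$.

Suppose first that $\eta'\circ w$ is constant for some nontrivial $\eta'$. Write $\eta'=q\eta$ with $q\in\N$ and $\eta(\Gamma)=\Z$. Then $q\,\partial_b\phi=0$ for all $b$. For $M=qD!$, we have $q\mid\binom Mi$ when $1\le i\le D$. Hence $\partial_{Mb}\phi=\sum_{i=1}^D\binom Mi\partial_b^i\phi=0$, which is (ii).

Suppose instead that $\eta\circ w$ is nonconstant for every nontrivial $\eta$. Fix $F$ and $\veps$, choose $G_\bullet$ with $w\in\CN(\Lambda,G_\bullet)$, and take $C$ and $\mathcal H$ from Theorem \ref{T:GT}. For $\eta\in\mathcal H$, let $j\ge1$ be the exact degree of $\eta\circ w$. Its $j$-fold derivative does not depend on the base point, is additive in each direction, and is not identically zero. So there is a lattice with basis $b_1,\ldots,b_d$ such that, for each $\eta\in\mathcal H$, some derivative $\partial^\alpha(\eta\circ w)$ along this basis with $\alpha\neq0$ is a nonzero constant $\beta_\eta\in\T$.

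Take $N$ with $C/N<\|\beta_\eta\|_\T$ for all $\eta\in\mathcal H$. Theorem \ref{T:GT} then gives
\[
\Bigl|\E_{n\in\{1,\ldots,N\}^d}F\bigl(w(v+n_1b_1+\cdots+n_db_d)\bigr)-\int F\Bigr|\le\veps\qquad\text{for every }v\in\Lambda.
\]
Averaging over $v$ in a F{\o}lner sequence gives (i).
\end{proof}

In case (ii), we can lower the dimension. Let $\eta\circ w\equiv c \pmod 1$ on a coset $\Lambda'$ of $M\Lambda$. Put $G'=\ker\eta$, and choose $a\in G$ and $\gamma\in\Gamma$ with $\eta(a)=c$ and $\eta(\gamma)=1$. If $w=\exp(P)\Gamma$ on a finite set $E\subseteq\Lambda'$, set
\begin{equation}\label{E:descent}
g'=a^{-1}\exp(P)\exp\bigl(-(\eta(P)-c)\log\gamma\bigr).
\end{equation}
Then $g'$ takes all its values in $G'$. The polynomial $\eta(P)-c$ is integer-valued on $E$, so $a^{-1}w=g'\Gamma$ on $E$. By the Baker--Campbell--Hausdorff formula, $\log g'$ is a polynomial whose degree is bounded independently of $E$. Thus $a^{-1}w|_{\Lambda'}$ is a polynomial orbit in the nilmanifold $G'/(G'\cap\Gamma)$.

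\begin{proposition}[Orbit closures]\label{P:ue}
Every orbit closure in $\CN(\Lambda,G_\bullet)$ is a minimal, uniquely ergodic tower.
\end{proposition}

\begin{proof}
By Lemma \ref{L:tower}, only unique ergodicity needs proof. We claim that for every polynomial orbit $w$ and every continuous $F$, the averages of $F\circ w$ converge to the same limit along all F{\o}lner sequences. This is clear in case (i) of Lemma \ref{L:dich}. In case (ii), it follows by induction on $\dim G$, applied on each of the finitely many cosets of $M\Lambda$.

Now apply the claim to the polynomial orbits $v\mapsto(w(v+v_1),\ldots,w(v+v_k))$ in $(G/\Gamma)^k$. Since translates of F{\o}lner sets again form F{\o}lner sequences, the averages of any continuous function of finitely many coordinates converge uniformly to a constant on the orbit closure of $w$. Such functions are dense.
\end{proof}

\section{Topological recurrence along intersective polynomials}\label{S:return}

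Fix $p_1,\ldots,p_r$ as in Theorem \ref{T:pos}. \emph{They generate a proper ideal of $K[n]$.} If $R$ is a field, this is the hypothesis. In general, suppose that $q=\sum_jg_jp_j$ with $q\in\N$ and $g_j\in R[n]$. Evaluating at a common zero modulo $q\ell R$ shows that every prime $\ell$ is invertible in $R$, so $R=K$.

The sets of common zeros in $(R/qR)^m$ form an inverse system of nonempty finite sets. So we can choose $z_q\in R^m$ for $q\in\N$ such that
\[
p_j(z_q)\in qR,\qquad z_{q'}\equiv z_q\pmod{qR^m}\quad\text{whenever }q\mid q'.
\]
Put $\Lambda_q=z_q+qR^m$.

Identify $K^m$ with $\Q^d$. Each $p_j$ then becomes a tuple of polynomials in $d$ variables with rational coefficients. Let $I_\Q$ and $I$ be the ideals that all these polynomials generate in the polynomial rings over $\Q$ and over $\R$. The $p_j$ have a common zero under each embedding $K\to\C$, hence in $(K\otimes\C)^m=\C^d$. So $I$ is proper.

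\begin{lemma}[No constant values modulo one]\label{L:const}
Let $q,D\in\N$ and $c\in\R$. Suppose that for every finite $E\subseteq\Lambda_q$, some $f\in I$ of degree at most $D$ satisfies $f\equiv c\pmod1$ on $E$. Then $c\in\Z$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $c$ is rational.}
Let $L\subseteq qR^m$ be a lattice with basis $b_1,\ldots,b_d$. Apply the hypothesis to $E=\{z_q+\sum a_ib_i:0\le a_i\le D\}$, and put $F_L=f-c$. By Newton interpolation, $F_L$ has rational coefficients and is integer-valued on $z_q+L$.

Let $\tau\colon\R\to\Q$ be $\Q$-linear with $\tau(1)=1$. Applying $\tau$ to coefficients gives $F_L+\tau(c)\in I_\Q$. So the constant $c-\tau(c)$ lies in $I$, and it must vanish. Thus $c\in\Q$ and $F_L+c\in I_\Q$. It remains to show that $c$ is integral at each prime $\ell$.

\textbf{Step 2: an $\ell$-adic common zero.}
Let $K_\ell=K\otimes\Q_\ell$, a finite product of fields. Let $R_\ell\subseteq K_\ell$ be the $\Z_\ell$-span of $R$. It is an open, hence closed, subring. The set $V=\bigcap_i\ell^iR_\ell$ is a $\Q_\ell$-subspace that is stable under multiplication by $R$. So it is an ideal of $K_\ell$, and $V=eK_\ell$ for an idempotent $e\in V$.

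The closed $\Z_\ell$-module $R'=(1-e)R_\ell=R_\ell\cap(1-e)K_\ell$ is compact. Otherwise, rescale an unbounded sequence in $R'$ by powers of $\ell$ to have norm one, and take a limit point $y\ne0$. Then $\ell^{-i}y\in R'$ for all $i$, so $y\in V\cap(1-e)K_\ell=0$, a contradiction.

Consequently, the points $(1-e)z_{q\ell^i}$ converge as $i\to\infty$ to some $z'\in(R')^m$, and $(1-e)p_j(z')=0$ for all $j$. Since $V\subseteq qR_\ell$, we have
\begin{equation}\label{E:inside}
z'+V^m\subseteq z_q+qR_\ell^m.
\end{equation}

The $K$-algebra $V\otimes_{\Q_\ell}\overline{\Q}_\ell$ is a product of copies of $\overline\Q_\ell$, possibly empty. By the Nullstellensatz, there is $\theta\in(V\otimes\overline\Q_\ell)^m$ with $e\,p_j(\theta)=0$ for all $j$. Hence $\zeta=z'+\theta$ is a common zero of the $p_j$ in $(K\otimes\overline\Q_\ell)^m$. All elements of $I_\Q$ vanish at $\zeta$, so
\begin{equation}\label{E:value}
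F_L(\zeta)=-c\qquad\text{for every lattice }L\subseteq qR^m.
\end{equation}

\textbf{Step 3: choosing the lattice.}
Write $\theta=\sum_i\theta_iu_i$, where $u_1,\ldots,u_k$ is a basis of $V^m$ over $\Q_\ell$. After dividing the $u_i$ by a large power of $\ell$, we may assume that each $\theta_i/D!$ lies in the valuation ring $\overline\Z_\ell$ of $\overline\Q_\ell$. By \eqref{E:inside}, there is a lattice $L\subseteq qR^m$ whose $\Z_\ell$-span contains $z'-z_q$ and all the $u_i$.

By continuity, $F_L$ maps $z_q+\Z_\ell L$ into $\Z_\ell$. So the polynomial $y\mapsto F_L(z'+\sum y_iu_i)$ maps $\Z_\ell^k$ into $\Z_\ell$. It is therefore a $\Z_\ell$-linear combination of products $\prod_i\binom{y_i}{a_i}$ with $a_i\le D$. Each $\binom{\theta_i}{a_i}$ lies in $\overline\Z_\ell$, by the choice of the basis. Hence $F_L(\zeta)\in\overline\Z_\ell$, and \eqref{E:value} finishes the proof.
\end{proof}

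\begin{lemma}[Return to the base point]\label{L:base}
Let $u\colon\Lambda_q\to G/\Gamma$. Suppose that there is $D$ such that on every finite subset of $\Lambda_q$, we have $u=\exp(P)\Gamma$ for some $P\in\fg\otimes I$ of degree at most $D$. Then the point $\Gamma$ lies in the closure of $u(\Lambda_q)$.
\end{lemma}

\begin{proof}
We induct on $\dim G$, and apply Lemma \ref{L:dich} to $u(z_q+\cdot)$. In case (i), the image of $u$ is dense.

In case (ii), $\eta\circ u\equiv c\pmod 1$ on $\Lambda_{qM}$ for some $c$. Since $\eta(P)\in I$, Lemma \ref{L:const} gives $c\in\Z$. So we may take $c=0$ and $a=1$ in \eqref{E:descent}. Both $P$ and $\eta(P)\log\gamma$ lie in $\fg\otimes I$, which is closed under brackets. Hence $\log g'\in\fg\otimes I$, and it takes values in the Lie algebra of $G'$. The inductive hypothesis now applies to $u|_{\Lambda_{qM}}$ in $G'/(G'\cap\Gamma)$.
\end{proof}

\begin{proposition}[Simultaneous returns]\label{P:return}
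For every space $\CN=\CN(R,G_\bullet)$, there is an ultrafilter $\fz$ on $R^m$ such that $\lim_{n\to\fz}S^{p_j(n)}w=w$ for all $w\in\CN$ and all $j$.
\end{proposition}

\begin{proof}
By the finite intersection property, it suffices to prove the following. Given finitely many $w_i\in\CN$ and $v_i\in R$, some $n$ makes $w_i(v_i+p_j(n))$ as close as we like to $w_i(v_i)$ for all $i$ and $j$.

Write $w_i(v_i)=a_i\Gamma$, and consider the map $u(n)=\bigl(a_i^{-1}w_i(v_i+p_j(n))\bigr)_{i,j}$ into a power of $G/\Gamma$. Given a finite set of $n$, choose $g_i\in\Poly(G_\bullet)$ that represents $w_i$ at $v_i$ and at all the relevant points $v_i+p_j(n)$. After multiplying $g_i$ on the right by an element of $\Gamma$, we have $g_i(v_i)=a_i$.

Then $\log(a_i^{-1}g_i(v_i+y))$ is a polynomial in $y$ with zero constant term, and its degree is at most the degree of the filtration. Substituting $y=p_j(n)$ gives an element of $\fg\otimes I$ of bounded degree. So Lemma \ref{L:base} applies to $u$ with $q=1$.
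\end{proof}

\section{A structure theorem}\label{S:structure}

A \emph{nil map} on an $R$-system is a measurable equivariant map into some $\CN(R,G_\bullet)$. By taking products of nilmanifolds, finitely many nil maps combine into one.

\begin{lemma}[Inverse theorem for $R$-systems]\label{L:inverse}
Suppose that $f\in L^\infty(\mu)$ is not uniform. Then some extension of $X$ has a nil map $\pi$ and a continuous function $F$ on its target such that $\int f\cdot F\circ\pi\ne0$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a compact metric space with a continuous action, that $|f|\le1$, and that $\delta=\nnorm f_s^{2^s}>0$ for some $s\ge2$. Let $d=[K:\Q]$. For a lattice in $R$ with basis $b_1,\ldots,b_d$ and for $N\in\N$, put
\[
B=\Bigl\{\sum a_ib_i:0\le a_i<N\Bigr\},\qquad\Psi=\Bigl\{\sum a_ib_i:0\le a_i<sN\Bigr\}.
\]
The $\Q$-linear map $\phi\colon K\to\Q$ with $\phi(b_i)=(sN)^{i-1}$ sends $\Psi$ bijectively onto an interval $J$.

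By \eqref{E:finitecube}, the inner average there is at least $\delta/2$ on a set of $x$ of measure at least $\delta/2$. Fix such an $x$. Fixing $h^1$ as well, we obtain
\[
\E_{h\in B^s}f(T^{h_1+\cdots+h_s}x)\prod_{i=1}^sc_i(h)\ge\delta/2,
\]
where $|c_i|\le1$ and $c_i$ does not depend on $h_i$. Transport this inequality by $\phi$ to $\Z/2^s|J|\Z$, where $\phi(B)$ has density $2^{-s}s^{-d}$, and absorb the conditions $h_i\in B$ into the functions $c_j$. After $s$ applications of the Cauchy--Schwarz inequality, the function $\phi(v)\mapsto f(T^vx)$ on $J$ has $U^s(J)$ norm $\gg_{s,d}\delta$.

Theorem \ref{T:GTZ} now gives
\begin{equation}\label{E:corr}
\Bigl|\E_{v\in\Psi}f(T^vx)F(w(v))\Bigr|\ge c,\qquad w(v)=\exp(\phi(v)\log a)\,y.
\end{equation}
The constant $c$ and the finite list of pairs $(G/\Gamma,F)$ do not depend on $x$, on $N$ or on the lattice. The map $w$ is defined on all of $R$. It lies in $\CN(R,G_\bullet)$ for the lower central series.

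Let the lattice increase to $R$, and let $N$ grow so fast that the boxes $\Psi_k$ form a F{\o}lner sequence. Replace each pair by $G/\Gamma\times\T$ and $F(y)\cos2\pi\theta$. Taking the second coordinate of $w$ to be the constant $0$ or $1/2$, we can then give the average in \eqref{E:corr} either sign, for any $x$.

By the pigeonhole principle, there are a single pair $(G/\Gamma,F)$ and $c'>0$ with the following property. For infinitely many $k$, there is a measurable map $x\mapsto w_{k,x}$ into a countable dense subset of $\CN=\CN(R,G_\bullet)$ such that
\[
\int\E_{v\in\Psi_k}f(T^vx)F(w_{k,x}(v))\,d\mu(x)\ge c'.
\]
Along these $k$, take a weak$^*$ limit point of the measures $\int\E_{v\in\Psi_k}\delta_{(T^vx,S^vw_{k,x})}\,d\mu(x)$ on $X\times\CN$. It is invariant. All these measures have first marginal $\mu$, so approximating $f$ in $L^1(\mu)$ by continuous functions shows that the limit gives $f(x)F(w(0))$ an integral of at least $c'$. Take $\pi$ to be the second coordinate.
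\end{proof}

\begin{proposition}[Structure theorem]\label{P:structure}
For every $f\in L^\infty(\mu)$, there are an extension of $X$ and a factor $\CY$ of it, generated by countably many nil maps, such that $f-\E(f|\CY)$ is uniform.
\end{proposition}

\begin{proof}
Consider the supremum of $\|\E(f|\CY)\|_2$ over all such extensions and factors. It is attained: take the relatively independent joining over $X$ of a maximizing sequence, and the join of the corresponding factors.

Suppose that for this choice, $f-\E(f|\CY)$ is not uniform. By Lemma \ref{L:inverse}, it correlates with a function of a nil map on a further extension. Adjoining this map to $\CY$ strictly increases the norm of the conditional expectation of $f$, which is impossible.
\end{proof}

\section{Multiple recurrence over subrings of number fields}\label{S:recurrence}

We keep the polynomials of Section \ref{S:return}, and set $p_0=0$.

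\begin{proposition}[Recurrence in structured systems]\label{P:rec}
Let $\nu$ be an invariant Borel probability measure on $\CN=\CN(R,G_\bullet)$, and let $f$ be a bounded Borel function. Then
\begin{equation}\label{E:nil limit}
\lim_N\E_{n\in\Phi_N}\int\prod_{j=0}^rS^{p_j(n)}f\,d\nu
\end{equation}
exists and does not depend on the F{\o}lner sequence. It is positive if $f=1_A$ with $\nu(A)>0$.
\end{proposition}

\begin{proof}
By the ergodic decomposition and dominated convergence, we may assume that $\nu$ is ergodic. Its support $W$ is then an orbit closure. By Proposition \ref{P:ue}, it is a minimal, uniquely ergodic tower $W=W_k\to\cdots\to W_0$. Let $Z_i$ be its groups, and let $\nu_i$ be the invariant measure on $W_i$.

\textbf{Step 1: the space of configurations.}
For $w\in W_i$, define $\omega_w\colon R^m\to W_i^{r+1}$ by $\omega_w(n)=(S^{p_j(n)}w)_{0\le j\le r}$. The group $R\times R^m$ acts on $(W_i^{r+1})^{R^m}$ by $((v,h)\omega)(n)=S^v\omega(n+h)$, where $S^v$ acts diagonally. Let $\Omega_i$ be the orbit closure of $\omega_w$. It does not depend on $w$, since $W_i$ is minimal. Let $\pi_j\colon\Omega_i\to W_i$ send $\omega$ to the $j$-th coordinate of $\omega(0)$.

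Since $W\subseteq(G/\Gamma)^R$, we can view the points of $\Omega_k$ as maps $R\times R^m\to(G/\Gamma)^{r+1}$. The action then becomes the shift, and $\omega_w$ becomes the polynomial orbit $(v,n)\mapsto(w(v+p_j(n)))_j$. By Proposition \ref{P:ue}, $\Omega_k$ is minimal, distal and uniquely ergodic. The same holds for its factors $\Omega_i$. Let $\lambda_i$ be their invariant measures.

Every weak$^*$ limit point of $\E_{h\in\Phi_N}\int\delta_{(0,h)\omega_w}\,d\nu(w)$ is invariant, so it equals $\lambda_k$. Hence, for continuous $f$, the limit \eqref{E:nil limit} exists and equals
\[
\int\prod_{j=0}^rf\circ\pi_j\,d\lambda_k.
\]
Each $\pi_j$ sends $\lambda_k$ to $\nu$. So this formula extends to bounded Borel $f$ by approximation in $L^1(\nu)$.

\textbf{Step 2: diagonal configurations.}
Let $\fz$ be the ultrafilter from Proposition \ref{P:return}. For $w\in W_i$, put $\sigma_i(w)=\lim_{h\to\fz}(0,h)\omega_w$, and let $\Delta_i\subseteq\Omega_i$ be the closure of $\sigma_i(W_i)$. Since $\pi_j\sigma_i(w)=w$ for all $j$, the maps $\pi_0,\ldots,\pi_r$ coincide on $\Delta_i$.

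The group $Z_i$ acts on $\Omega_i$ coordinatewise, because $z\omega_w=\omega_{zw}$. This action commutes with $R\times R^m$, so it preserves $\lambda_i$. It also preserves $\Delta_i$, because $z\sigma_i(w)=\sigma_i(zw)$. Likewise, $Z_i$ preserves $\nu_i$. The factor map $\rho\colon\Omega_i\to\Omega_{i-1}$ is $Z_i$-invariant, and $\rho(\Delta_i)=\Delta_{i-1}$.

We prove the following statement by induction on $i$. For every Borel set $A\subseteq W_i$ with $\nu_i(A)>0$ and every open set $U\supseteq\Delta_i$,
\begin{equation}\label{E:star}
\lambda_i\Bigl(U\cap\bigcap_{j=0}^r\pi_j^{-1}A\Bigr)>0.
\end{equation}
The case $i=0$ is trivial. The case $i=k$ and $U=\Omega_k$ completes the proof.

\textbf{Step 3: the inductive step.}
For $y\in W_{i-1}$ and any $w\in W_i$ above $y$, put $\alpha(y)=\int_{Z_i}1_A(zw)\,dz$. Its integral is $\nu_i(A)$, so $\nu_{i-1}(\alpha\ge c)>0$ for some $c>0$. Let $\veps=c/(6r)$. Choose $g\in C(W_i)$ with $\|g-1_A\|_{L^1(\nu_i)}<\veps\,\nu_{i-1}(\alpha\ge c)$, and put $\beta(y)=\int_{Z_i}|g-1_A|(zw)\,dz$. By Markov's inequality, the set
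\[
B=\{y\in W_{i-1}:\alpha(y)\ge c,\ \beta(y)\le\veps\}
\]
has positive measure. Let $\mathcal B=\bigcap_j\pi_j^{-1}B\subseteq\Omega_{i-1}$, and define
\[
U'=\bigl\{\omega\in\Omega_i:\ z\omega\in U\text{ and }|g(z\pi_j\omega)-g(z\pi_0\omega)|<\veps\text{ for all }z\in Z_i\text{ and all }j\bigr\}.
\]
This set is open because $Z_i$ is compact. It is $Z_i$-invariant, and it contains $\Delta_i$ by Step 2.

If $\omega\in U'\cap\rho^{-1}\mathcal B$, then $\int_{Z_i}|1_A(z\pi_j\omega)-1_A(z\pi_0\omega)|\,dz\le3\veps$ for each $j$. Hence
\[
\int_{Z_i}\prod_{j=0}^r1_A(z\pi_j\omega)\,dz\ge c-3r\veps=c/2.
\]
Since $\lambda_i$ is $Z_i$-invariant, the left-hand side of \eqref{E:star} is at least $\frac c2\lambda_i(U'\cap\rho^{-1}\mathcal B)$.

Apply Theorem \ref{T:RIM} to $\rho$. The measure $\int\lambda_{y}\,d\lambda_{i-1}(y)$ is invariant, so it equals $\lambda_i$. Thus
\[
\lambda_i(U'\cap\rho^{-1}\mathcal B)=\int_{\mathcal B}\lambda_y(U')\,d\lambda_{i-1}(y).
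\]
The set $U''=\{y:\lambda_y(U')>0\}$ is open, by weak$^*$ continuity. It contains $\rho(\Delta_i)=\Delta_{i-1}$, because each $\lambda_y$ has full support in its fibre. The inductive hypothesis gives $\lambda_{i-1}(U''\cap\mathcal B)>0$, so the last integral is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos}]
We may assume that $p_0=0,p_1,\ldots,p_r$ are distinct and that $r\geq1$. Their differences lie in a proper ideal of $K[n]$, so they are nonconstant.

Pass to the extension given by Proposition \ref{P:structure} for $1_A$. By Proposition \ref{P:PET}, replacing every copy of $1_A$ by $f=\E(1_A|\CY)$ changes the averages by $o(1)$. Write $\CY$ as the limit of increasing factors $\CY_k$, each generated by a single nil map. Since $\E(f|\CY_k)\to f$ in $L^1$, Proposition \ref{P:rec} shows that the limit exists and does not depend on the F{\o}lner sequence.

For positivity, choose $c>0$ and $B\in\CY$ of positive measure with $f\ge c1_B$. We use the standard argument for inverse limits \cite[Lemma 2.1]{BLL08}. For large $k$, the set $B'=\{\E(1_B|\CY_k)>1-\frac1{2(r+1)}\}$ has positive measure. A union bound conditional on $\CY_k$ gives
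\[
\mu\Bigl(\bigcap_{j=0}^rT^{-p_j(n)}B\Bigr)\ge\frac12\,\mu\Bigl(\bigcap_{j=0}^rT^{-p_j(n)}B'\Bigr)\qquad\text{for all }n.
\]
The right-hand side has a positive limiting average by Proposition \ref{P:rec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dense}]
By Theorem \ref{T:pos}, the set of $n$ for which the intersection has positive measure meets every F{\o}lner sequence in $R^m$. Such a set is syndetic. Now apply the correspondence principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:finite}]
Suppose that there are counterexamples $E_k\subseteq Q_k$ in which the least prime factor of $|Q_k|$ tends to infinity. Each $v\in\Q$ defines an element of $Q_k$ for all large $k$, and this element is a unit if $v\neq0$. For uniformly random $x\in Q_k$, the finite-dimensional distributions of $(1_{E_k}(x+v))_{v\in\Q}$ converge along a subsequence to a shift-invariant measure on $\{0,1\}^\Q$. The set $A$ of points with a $1$ at the origin has measure at least $\delta$.

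The $n\in\Q^m$ for which $0,p_1(n),\ldots,p_r(n)$ are not distinct have density zero. So Theorem \ref{T:pos} gives an $n$ for which they are distinct and $\mu(\bigcap_jT^{-p_j(n)}A)>0$. Its image in $Q_k^m$ produces the configuration in $E_k$ for some large $k$, a contradiction.
\end{proof}

\section{Counterexamples}\label{S:counter}

Both constructions start from the same polynomial. For an element $t$ of a commutative ring $R$, let
\begin{equation}\label{E:xi}
\xi(n)=1-t+t(t-1)n,\qquad\text{so that}\qquad\xi^2-\xi=t(t-1)(tn-1)\bigl((t-1)n-1\bigr).
\end{equation}
In a local ring, one of $t$ and $t-1$ is a unit. An Artinian ring is a finite product of local rings. Hence \emph{$\xi^2-\xi$ has a zero in every Artinian quotient of $R$}. On the other hand, whatever $n$ is, $\xi(n)\equiv1$ modulo $t$ and $\xi(n)\equiv0$ modulo $t-1$.

Additive polynomials are a known source of obstructions in positive characteristic; see \cite{AB26}. Colourings by a quadratic function modulo one go back at least to \cite{EGM73}.

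\begin{proof}[Proof of Theorem \ref{T:neg}]
\textbf{Step 1: a quotient of positive characteristic.}
The ring $R$ has a quotient $\bar R$ that is an infinite domain of some prime characteristic $\ell$. If $R$ has positive characteristic, take $\bar R=R$. Otherwise, by Noether normalization, $R[1/N]$ is finite over a polynomial ring $\Z[1/N][t_1,\ldots,t_d]$ for some $N$. Here $d\ge1$, as $R$ does not embed in a number field. For a prime $\ell\nmid N$, take the quotient by a prime ideal lying over $(\ell)$.

By the Nullstellensatz, the maximal ideals of $\bar R$ have finite index and zero intersection. So there are two distinct ones, $\mathfrak m_0$ and $\mathfrak m_1$. Choose $t\in R$ whose image is $0$ modulo $\mathfrak m_0$ and $1$ modulo $\mathfrak m_1$, and let $\varphi=\xi^\ell-\xi$. It is a multiple of $\xi^2-\xi$, so it has a zero modulo every ideal of finite index.

The map $y\mapsto y^\ell-y$ is additive on $\bar R$, with kernel $\F_\ell$. So the image of $\varphi(R)$ in $\bar R$ is a coset of a subgroup. This coset does not contain $0$, because $\xi(n)$ is $1$ modulo $\mathfrak m_0$ and $0$ modulo $\mathfrak m_1$, and hence is not in $\F_\ell$. Therefore some additive map $\chi\colon R\to\frac1\ell\Z/\Z$ satisfies
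\begin{equation}\label{E:chi}
\chi(\varphi(n))=1/\ell\qquad\text{for all }n\in R.
\end{equation}

\textbf{Step 2: strong intersectivity.}
Let $H\subseteq R$ be a subgroup of finite index. For a character $\psi\colon R/H\to\T$, consider the ideal $\fa_\psi=\{a\in R:\psi(aR)=0\}$. Call $\psi$ \emph{periodic} if $\fa_\psi$ has finite index. Let $\fa$ be the intersection of the ideals $\fa_\psi$ over the periodic $\psi$. Put $H'=H\cap\fa$, and fix $n_3$ with $\varphi(n_3)\in\fa$.

Average $\exp\bigl(2\pi i\psi(n_1n_2+\varphi(n_3))\bigr)$ along a F{\o}lner sequence in $H'$, first in $n_2$ and then in $n_1$. If $\psi$ is periodic, every term equals $1$. Otherwise, the average in $n_2$ vanishes unless $n_1$ lies in the subgroup $H_\psi=\{a:\psi(aH')=0\}$. The quotient $H_\psi/\fa_\psi$ embeds in the finite dual group of $R/H'$. So $H_\psi$ has infinite index in $R$, and the iterated average is $0$.

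Summing over $\psi$, we see that $1_H(n_1n_2+\varphi(n_3))$ has positive iterated average. So some $n_1,n_2\in H$ satisfy $n_1n_2+\varphi(n_3)\in H$, as required.

\textbf{Step 3: the colouring.}
The map $(a,b)\mapsto\chi(ab)$ is a symmetric $2$-cocycle on $(R,+)$. It splits because $\T$ is divisible. That is, some $\Phi\colon R\to\T$ satisfies $\Phi(a+b)-\Phi(a)-\Phi(b)=\chi(ab)$ for all $a,b$. It follows that
\[
\Phi(x+n_1+n_2)-\Phi(x+n_1)-\Phi(x+n_2)+\Phi(x)=\chi(n_1n_2).
\]
Divide $\T$ into $2\ell$ half-open arcs of equal length. Colour $x$ by the value $\chi(x)$ together with the arc that contains $\Phi(x)$.

In a monochromatic configuration, $\|\chi(n_1n_2)\|_\T<1/\ell$, so $\chi(n_1n_2)=0$. Also $\chi(n_1n_2+\varphi(n_3))=0$. Together, these contradict \eqref{E:chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
An infinite finitely generated ring is not a field. So (i) implies (ii) by Theorem \ref{T:pos}, and (ii) trivially implies (iii).

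If (i) fails, take the family and the colouring from Theorem \ref{T:neg}. Some colour class has positive upper Banach density and contains no configuration \eqref{E:pattern}. By the correspondence principle, the family is not good for multiple recurrence, so (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:period}]
All six polynomials are multiples of $u=\xi^2-\xi$. By \eqref{E:xi}, they vanish at $n=1/t$. They also have a common zero modulo every nonzero ideal of $\Q[t]$, since the quotient is Artinian.

Fix $n\in\Q[t]$, and regard $\xi,u,v$ as functions of $t\in[0,1]$. Whatever $n$ is, $\xi$ runs from $1$ to $0$. Since $v=\xi u$,
\[
\int_0^1(u'v-uv')\,dt=-\int_0^1u^2\xi'\,dt=\int_0^1(y^2-y)^2\,dy=\frac1{30}.
\]
Geometrically, $(u,v)$ traces the loop of a nodal cubic, and the area it encloses does not depend on $n$.

For $x\in\Q[t]$, put $\Phi(x)=\frac{15}2\int_0^1x'(t)^2\,dt$. Then
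\[
\Phi(x+a+b)-\Phi(x+a)-\Phi(x+b)+\Phi(x)=15\int_0^1a'b'\,dt.
\]
Subtract this identity for $(a,b)=(tu,v)$ from the one for $(a,b)=(u,tv)$. Since $u'(tv)'-(tu)'v'=u'v-uv'$, we obtain
\[
\bigl[\Phi(x+u+tv)-\Phi(x+tu+v)\bigr]+\bigl[\Phi(x+tu)-\Phi(x+u)\bigr]+\bigl[\Phi(x+v)-\Phi(x+tv)\bigr]=\frac12.
\]
Colour $x$ by the integer part of $6\Phi(x)$ modulo $6$. In a monochromatic configuration, each of the three brackets would be at distance less than $1/6$ from an integer, which is impossible.
\end{proof}

\end{document}
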